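# A short proof that ten colors suffice for 3-facial edge-coloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horňák, Lužar and Štorgel proved that every plane graph has a 3-facial edge-coloring with at most ten colors. Their proof uses 22 lemmas and several computer-verified polynomial coefficients. We give a short proof that uses only Euler's formula and Hall's theorem.

## 1. Introduction

Graphs are finite and may have loops and parallel edges. An edge-coloring of a plane graph is *ℓ-facial* if any two distinct edges at most ℓ steps apart on a facial boundary walk have different colors. In particular, every facial trail with at most ℓ+1 edges has all its colors distinct, which is the condition used in [3].

**Theorem** (Horňák, Lužar and Štorgel [3])**.** *Every plane graph has a 3-facial edge-coloring with at most 10 colors.*

The bound is sharp. If two vertices are joined by three internally disjoint paths of lengths 3, 3 and 4, then all ten edges need different colors.

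**Previous results.** Lužar, Mockovčiaková, Soták, Škrekovski and Šugerek [5] conjectured that 3ℓ+1 colors always suffice for an ℓ-facial edge-coloring, and proved this for ℓ = 2. For ℓ = 3, results on facial vertex coloring give 12 colors (Král', Madaras and Škrekovski [4]) and 11 colors (Havet, Sereni and Škrekovski [2]).

To my knowledge, [3] contains the only previous proof of the bound 10. It is a discharging argument with 22 lemmas, eight of them about faces of length 7. It uses Hall's theorem, the list version of Brooks' theorem, and the Combinatorial Nullstellensatz for four polynomials whose coefficients were verified by computer.

**What is new.** The new contribution is the proof. Its main reduction removes the two faces at a vertex of degree 2, forces them to share one or two colors, and colors both boundaries greedily. This works however long the faces are. It excludes adjacent vertices of degree 2 altogether (Lemma 5), and one further application (Lemma 6) replaces the case analysis of faces of lengths 6 to 11 in [3]. The proof has six lemmas, needs no computer, and assumes no earlier coloring theorem.

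**Borrowed ideas.** Identifying edges to force equal colors, and gluing colorings after permuting colors, are techniques used in [3, 5]. In particular, [3] identifies edges of two short faces that share a vertex of degree 2. Lemma 3 and its recoloring argument are the duals of Lemmas 9 and 10 in the arXiv version of [3], and our initial charges are the duals of those in [3]. Everything we need from these sources is proved below.

We use Hall's theorem [1] in the following form: a finite family of sets has distinct representatives if and only if, for every $k$, any $k$ of the sets have at least $k$ elements in their union.

## 2. A minimal counterexample in the dual

We work in the dual graph, where facial walks become cyclic orders around vertices. The *rotation* at a vertex is the cyclic order of the edge-ends at that vertex. Two distinct edges *conflict* if they are at most three steps apart in some rotation. From now on, a *coloring*, total or partial, uses ten colors and gives conflicting edges different colors.

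By taking the dual of each component, it suffices to prove that **every plane graph has a coloring.**

Let $H$ be a counterexample with the fewest edges. We may assume that $H$ is connected. At each of its ends $w$, a non-loop edge conflicts with at most $\min\{6,d(w)-1\}$ edges.

Deleting edges destroys no conflict between the remaining edges. So a coloring of a subgraph of $H$ is a partial coloring of $H$. By minimality,

$$\text{every edge of } H \text{ conflicts with at least ten other edges.}\tag{1}$$

**Lemma 1.** *$H$ has no loop, and no 2-cycle with at least two edges strictly on each side.*

*Proof.* Suppose $C$ is a loop or such a 2-cycle. Let $E_1,E_2$ be the sets of edges strictly on its two sides. Both are nonempty by (1), since a loop with an empty side conflicts with at most six edges.

Call a conflicting pair $(p,q)\in E_1\times E_2$ a *crossing*. Where $p$ and $q$ conflict, exactly one edge-end of $C$ lies between them, and their distances from it are $(1,1)$, $(1,2)$ or $(2,1)$. So there are at most six crossings at each vertex of $C$. Define plane graphs $H_1,H_2$ as follows.

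* **(a)** If at most one vertex of $C$ meets both $E_1$ and $E_2$, let $H_i=H-E_{3-i}$. There are at most 6 crossings.
* **(b)** Otherwise $C$ is a 2-cycle, and both its vertices meet both sets. Obtain $H_i$ by replacing $E_{3-i}$ with one new edge $g_i$, drawn on that side and parallel to the edges of $C$. There are at most 12 crossings.

Each $H_i$ has fewer edges than $H$ and retains all conflicts within $E_i\cup E(C)$. Choose colorings $c_i$ of $H_i$. The edges of $C$ have distinct colors in each, so we may rename colors to make $c_1$ and $c_2$ agree on $C$. Let $K$ be the set of colors not used on $C$.

For each crossing $(p,q)$, call the pair $(c_1(p),c_2(q))$ *forbidden*. One of $p,q$ is next to an edge of $C$, so in its own $H_i$ it conflicts with every edge of $C$. Hence every forbidden pair has at least one entry in $K$. If a permutation $\pi$ of $K$ has no forbidden pair $(\gamma,\pi(\gamma))$, then applying $\pi$ to $c_1$ and combining with $c_2$ colors $H$. So there is no such permutation.

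By Hall's theorem, there are nonempty sets $S,T\subseteq K$ with $|S|+|T|>|K|\ge 8$ such that all pairs in $S\times T$ are forbidden. Thus $|S||T|\ge8$, which is impossible in case (a).

In case (b) we have $|K|=8$ and $c_i(g_i)\in K$. In every crossing $(p,q)$, the edge $p$ conflicts with $g_1$ in $H_1$, and $q$ conflicts with $g_2$ in $H_2$. So $c_1(g_1)\notin S$ and $c_2(g_2)\notin T$. Then $|S|,|T|\le7$, which gives $|S||T|\ge14>12$, a contradiction. ∎

A *bundle* is the set of all edges joining two given adjacent vertices.

**Lemma 2.** *Let $B$ be a bundle with ends $u,v$. Its edges are consecutive at $u$ and at $v$, with successive edges bounding faces of length 2. Moreover, $|B|\le3$ and $d(u),d(v)\ge|B|+4$.*

*Proof.* By (1), every vertex has degree at least 5. So Lemma 1 shows that no 2-cycle has vertices strictly on both sides. Hence at most one of the regions into which $B$ divides the plane contains a vertex. The other regions are faces, which proves the first assertion.

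The first edge of $B$ conflicts at both its ends with the next $\min\{3,|B|-1\}$ edges of $B$. By (1),
$$10\le \min\{6,d(u)-1\}+6-\min\{3,|B|-1\}.$$
This gives $|B|\le3$ and $d(u)\ge|B|+4$. The same holds for $v$. ∎

**Lemma 3.** *Every face incident with a vertex of degree 5 has length at least 4.*

*Proof.* Let $e_1,\dots,e_5$ be the edges at a vertex $v$ of degree 5. By Lemma 2, their other ends are distinct. So we need only exclude a triangular face, say with edges $e_1=vx$, $e_2=vy$ and $g=xy$.

Color $H-v$. Let $L_i$ be the set of colors that appear on no edge conflicting with $e_i$. Then $|L_i|\ge4$. By Hall's theorem, the coloring extends to $H$ unless all five sets equal one 4-element set $L$. Assume they do.

Among the colored edges that conflict with $g$ at $x$, all but at most one also conflict with $e_1$. The same holds at $y$ with $e_2$. So at most two colors of $L$ appear on edges conflicting with $g$, and we can recolor $g$ with a color from $L$. This color leaves $L_1$ but stays in $L_3$, since $e_3$ and $g$ have no common end. The five sets are no longer all equal, so the new coloring extends to $H$, a contradiction. ∎

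## 3. Splicing and sweeping

Fix a bundle $B$ with ends $u,v$. Write the rotations at $u$ and $v$ as
$$(B,a_1,\dots,a_r)\qquad\text{and}\qquad(B,b_1,\dots,b_s).$$
We may read each rotation in either direction, independently of the other. The two lists have no edge in common, and $r,s\ge4$ by Lemma 2.

The first tool makes colors repeat at $u$ and $v$.

**Lemma 4 (splicing).** *Let $k\in\{1,2\}$. Let $P$ be a set of $k$ edges from $u$ to a vertex $x\ne v$. Let $Q$ be a set of $k$ edges at $v$, incident with neither $u$ nor $x$. Then $H$ has a partial coloring with domain $E(H-u-v)\cup P\cup Q$ in which $P$ and $Q$ receive the same set of $k$ colors.*

*Proof.* Delete all edges at $u$ or $v$ except those of $P\cup Q$ and one edge of $B$. Contract that edge of $B$. At the resulting vertex, the edges of $P$ are consecutive, and so are those of $Q$. We can therefore remove this vertex and join the edges of $P$ to those of $Q$ in pairs, keeping the graph plane.

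The new graph has fewer edges than $H$, so it has a coloring. Its $k$ joined edges have distinct colors, because parallel edges of $H$ conflict at both ends by Lemma 2.

Give each edge of $P\cup Q$ the color of the joined edge containing it. Conflicts at $u$ and $v$ are respected, since the colors are distinct within $P$ and within $Q$. At every other vertex the rotation only lost entries, and two edges that were joined have no common end in $H$. So conflicts at those vertices are respected too. ∎

The second tool is greedy coloring around a vertex.

**Sweeping.** Let $(f_1,\dots,f_d)$ be the rotation at a vertex $w$. Suppose the colored edges at $w$ are exactly $f_1,\dots,f_k$, where $k\le d-3$. Then we can color $f_{k+1},\dots,f_{d-3}$ in this order. Indeed, when we reach $f_i$, the next three edges are uncolored. So $f_i$ conflicts with at most three colored edges at $w$ and at most six at its other end.

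**Lemma 5.** *Every bundle has at most two edges.*

*Proof.* Suppose $|B|=3$, and let $a_1=ux$. By Lemma 2, the edges $b_1$ and $b_s$ are not parallel. So we may assume that $b_1$ does not end at $x$.

Splice $\{a_1\}$ with $\{b_1\}$, and then sweep at $u$ and at $v$. Only $B$ remains uncolored. Each edge of $B$ conflicts with at most four colored edges at each end. These include $a_1$ and $b_1$, which have the same color. Thus each of the three edges of $B$ has at least three available colors, and we can finish greedily, a contradiction. ∎

Call a bundle of two edges a *digon*, and identify it with the face of length 2 that it bounds. Every face of length 2 arises in this way. An edge in no digon is *single*.

A *corner* is the angle between two consecutive edges at a vertex. It is *wide* if its face has length at least 4. A digon $B$ has two *outer corners* at each end, namely those between an edge of $B$ and an edge outside $B$.

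An end $w$ of a digon $B$ is

* *crowded* if $d(w)=6$, or if another digon is separated from $B$ by at most one edge in the rotation at $w$;
* *rich* if $d(w)\ge7$, both edges next to $B$ at $w$ are single, and both outer corners of $B$ at $w$ are wide.

These terms are relative to $B$, and an end may be both crowded and rich.

**Lemma 6.** *Every digon with a crowded end has a rich end.*

*Proof.* Suppose that the digon $B$ has a crowded end but no rich end. We will color $H$.

Call an edge outside $B$ *near* if it conflicts with both edges of $B$. The edges $a_1,a_2,a_r,b_1,b_2,b_s$ are near. We use the following count.

> **(N)** A near edge at $w\in\{u,v\}$ conflicts with at most ten edges outside $B$. It conflicts with at most nine such edges if $d(w)=6$ or if it belongs to a digon.

Indeed, there are at most four such edges at $w$, or three if $d(w)=6$, and at most six at the other end. A parallel edge is counted at both ends.

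Name the ends of $B$, and choose $P$, $k$ and $j$, as follows.

* If an end of $B$ has degree 6, call it $u$. Put $P=\{a_1\}$ and $k=j=1$.
* Otherwise $r,s\ge5$. Let $u$ be a crowded end, and read its rotation so that $P=\{a_j,a_{j+1}\}$ is a digon for some $j\in\{1,2\}$. Put $k=2$.

In both cases, (N) shows that $a_j$ conflicts with at most nine edges outside $B$.

Let $x$ be the other end of the edges in $P$. There are at most two edges from $v$ to $x$, and they are consecutive. Since $s\ge2k+1$, they cannot meet both the first $k$ and the last $k$ entries of $b_1,\dots,b_s$. So we may assume that no edge of $Q=\{b_1,\dots,b_k\}$ ends at $x$. Splice $P$ with $Q$, and let $\alpha$ be the color of $a_j$.

*Step 1: the edges at $v$.* Sweep to color $b_{k+1},\dots,b_{s-1}$. By (N), the edge $b_s$ conflicts with $b_1$ and with at most nine other edges outside $B$. Give it a color that appears on none of those other edges. Now $b_1,b_s$ is the only conflicting pair that can have equal colors.

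Suppose their colors are equal. We find $b\in\{b_1,b_s\}$ that conflicts with at most nine colored edges, and recolor it. If $d(v)=6$, or if one of $b_1,b_s$ belongs to a digon, then (N) provides $b$.

Otherwise, as $v$ is not rich, an outer corner at $v$ lies in a triangular face. This face consists of an edge of $B$, an edge $b\in\{b_1,b_s\}$, and an edge $a\notin B$ at $u$. If $a\in P$, then $b$ is next to $a$ at $x$ and so conflicts with every edge of $P$. This is impossible, because $b$ has the color of $b_1$, which occurs on $P$. Hence $a$ is uncolored. Since $a$ conflicts with $b$, (N) shows that $b$ conflicts with at most nine colored edges, as required.

Whether or not we recolored, we now have a valid partial coloring. The original color of $b_1$ is on $b_1$ or $b_s$. So *every color on $P$ appears on a near edge at $v$.*

*Step 2: the edges at $u$.* Put $z=a_r$ if $j=1$, and $z=a_1$ if $j=2$. Sweeping along $a_j,a_{j+1},\dots$ colors every edge at $u$ except $z$ and the two edges of $B$.

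By (N), the edge $z$ conflicts with $a_j$ and with at most nine other edges outside $B$. Give it a color that appears on none of those other edges. If this color is $\alpha$, recolor $a_j$, which conflicts with at most nine colored edges. In either case, *$\alpha$ appears on a near edge at $u$.*

*Step 3: the edges of $B$.* Let $e$ be the edge of $B$ next to $a_1$, and let $e'$ be the other. Each conflicts with at most five colored edges at each end, and each sees $\alpha$ at both ends. So at most nine colors are unavailable for $e'$.

At most eight colors are unavailable for $e$. If $k=1$, this is because there are only four colored edges at $u$. If $k=2$, then $e$ conflicts with $a_{j+1}$, whose color differs from $\alpha$ and also appears on a near edge at $v$.

Color $e'$ and then $e$. This colors $H$, a contradiction. ∎

## 4. Counting

Give each vertex $v$ the charge $d(v)-6$, and each face $F$ the charge $2|F|-6$, where $|F|$ is the length of its boundary walk. By Euler's formula, the total charge is $-12$. Move charge by the following rules.

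1. Each face of length at least 4 puts $\frac12$ in each of its corners.
2. Each vertex of degree 5 takes the charge in its corners.
3. A digon with no crowded end takes $1$ from each end.
4. Every other digon chooses a rich end $v$, which exists by Lemma 6. It takes $\frac12$ from $v$, takes $\frac12$ from each of its outer corners at $v$, and takes $\frac14$ from each of its other two outer corners.

We show that nothing ends with negative charge.

**Faces.** A face of length $n\ge4$ keeps $2n-6-n/2\ge0$. A triangle keeps $0$. A digon starts with $-2$ and receives exactly $2$.

**Corners.** Charge is taken only from wide corners. For Rule 2, this is Lemma 3. For Rule 4, the outer corners at the other end lie in the same faces as those at $v$.

A corner at a vertex of degree 5 gives nothing to a digon, by Lemma 2. Any other corner is an outer corner of at most two digons, and each takes at most $\frac12$. If there are two, then neither edge of the corner is single. Its vertex is then rich for neither digon, so each takes at most $\frac14$. Thus no corner loses more than the $\frac12$ it received.

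**Vertices.** A vertex of degree 5 ends with $-1+\frac52>0$. A vertex of degree 6 pays nothing, since it is a crowded end, and not a rich end, of each of its digons.

Let $v$ have degree $d\ge7$. It pays only digons of which it is an uncrowded end or a rich end. In either case, the edge following the digon in the rotation at $v$ is single. So $v$ pays at most $\lfloor d/3\rfloor$ digons, and it pays at most $1$ to each.

If $d\ge8$, then $\lfloor d/3\rfloor\le d-6$, as required. If $d=7$, then $v$ has charge $1$ and pays at most two digons. If it pays two, then only three other edges lie at $v$, so one of the two gaps between the digons contains at most one edge. Then $v$ is crowded for both digons and pays only $\frac12$ to each.

All final charges are nonnegative, but their sum is $-12$. This contradiction proves the Theorem. ∎
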